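\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\renewcommand{\vec}[1]{{\bm #1}}

\begin{document}
\title{Response function of turbulence obtained via fluctuation-response relation with no noise on the probed mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Sabra shell model and the incompressible Navier-Stokes equations, we express the mean linear response function of every mode by velocity correlation functions of finite order when a Gaussian white noise acts only on the largest scales. The relation of Matsumoto \textit{et al.}~[Phys.~Rev.~E \textbf{89}, 061002(R) (2014)] and its successors need an artificial noise on the probed mode. Here that noise is exactly zero. The expression is exact in the limit of a short sampling interval, at any viscosity and in any statistically steady state. We prove this for the finite and infinite shell models, the truncated and untruncated two-dimensional equations, and the truncated three-dimensional equations. The response to the $l$th shell is a correlation with an explicit polynomial in the stirring force, whose degree is a Fibonacci number. We prove that this degree, the exponent of its variance, and the number of stirred shells (two) are optimal.
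\end{abstract}

\maketitle

\textit{Introduction}~
Since Kraichnan's direct-interaction approximation \cite{k59}, statistical theories of turbulence have been written in terms of the velocity correlation function and the mean linear response function. In thermal equilibrium the two are proportional, which is the simplest fluctuation-response relation (FRR) \cite{mprv08}. The proportionality fails in shell models \cite{bdlv}, in Navier-Stokes turbulence \cite{cq,mo21}, and in Kraichnan's closure itself \cite{kf}. Two questions follow: (1) is the response of an unforced mode given by some other correlation function of the unperturbed flow? (2) if so, how high must its order be?

The known explicit answers change the flow. If a white noise drives a mode, the response to that mode is a correlation with the noise \cite{nov,cq}, which can be rewritten in terms of velocities as in the work of Harada and Sasa \cite{hs}. Matsumoto \textit{et al.}~\cite{mo14} therefore added a noise of strength $T$ to every mode. They derived an FRR and found numerically, for a shell model, that it approaches the noiseless response function as $T\to0$. This approach was later tested on the Navier-Stokes equations \cite{mo21} and developed for general chaotic systems \cite{bcv}. The variance of the noise on the probed mode stands in the denominator of these formulas. They thus do not apply to the inertial range of a fluid that is stirred only at large scales.

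Variables without noise, such as the position of an inertial particle, are admitted in \cite{cap}. For finitely many modes there are also two general formulas. One needs the unknown stationary density \cite{ag}. The other, of Bismut type, needs the inverse of the Malliavin matrix, which is built from the linearized flow along each path \cite{at}. Neither is a velocity correlation function of finite order.

We here answer both questions for a flow that is randomly stirred at the largest scales only. We rely on the fact that a triad interaction is a double commutator with the generator of the dynamics. This is the bracket mechanism of H\"ormander \cite{hor}, which underlies the ergodic theory \cite{em,rom,hm} and the control theory \cite{as} of fluids forced at few modes. It is also classical that correlations with products of a white noise measure nonlinear response kernels \cite{ls}, and that such kernels can be expanded in Lie derivatives \cite{fll}. What is new, to our knowledge, is an explicit FRR for all unforced modes obtained from these ideas, together with its error bound and its optimality.

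We proceed as follows:
(i) we turn the commutators into weights made of the large-scale force, which yields the FRR;
(ii) we bound the remainder, uniformly in the cutoff for the shell model and in two dimensions;
(iii) we prove lower bounds that match the degree and the variance of the weights;
(iv) we examine the limit $T\to0$ considered in \cite{mo14}.

\textit{Derivation of the FRR}~
We begin with the Sabra model \cite{sabra} in the form used in \cite{mo14}. Its complex variables $u_j$ ($0\le j\le N$), with wavenumbers $k_j=k_02^j$, obey
\begin{align}
\dot u_j&=b_j(u)+\xi_j+f^{(p)}_j,\label{shell}\\
b_j(u)&=i\big(k_ju_{j+2}u_{j+1}^*-\tfrac12k_{j-1}u_{j+1}u_{j-1}^*+\tfrac12k_{j-2}u_{j-1}u_{j-2}\big)+F_j-\nu k_j^2u_j .\nonumber
\end{align}
Here $\nu>0$, $N=\infty$ is allowed, and variables outside the range are zero. The constant force $F_j$, which may vanish, is confined to finitely many shells. The random force acts on two shells only:
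\begin{equation}
\xi_j=0\quad(j\ge2),\qquad \langle\xi_a(t)\xi_a^*(s)\rangle=2D_a\delta(t-s)\quad(a=0,1),
\end{equation}
where $\xi_0,\xi_1$ are independent circular Gaussian white noises and $D_a>0$ is arbitrary. The brackets denote the average in a statistically steady state without the probe force $f^{(p)}$. We do not assume that this state is unique.

Let $P_t\phi(u)$ be the mean of an observable $\phi$ at time $t$ when the system starts from $u$. Write $\partial_l=\partial/\partial u_l$ for the derivative at fixed $u_l^*$. An impulsive probe displaces the state, so the mean linear response function is
\begin{equation}
G_{jl}(t-s)=\frac{\delta\langle u_j(t)\rangle_p}{\delta f_l^{(p)}(s)}=\langle\partial_lP_{t-s}u_j\rangle .\label{G}
\end{equation}
The generator of $P_t$ is $L=\sum_j(b_j\partial_j+b_j^*\partial_j^*)+\sum_a2D_a\partial_a\partial_a^*$. It satisfies
\begin{equation}
[L,u_a^*]=b_a^*+2D_a\partial_a,\qquad
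[\partial_{j+1},[\partial_j,L]]=\tfrac{i}{2}k_j\,\partial_{j+2}\quad(j+2\le N).\label{comm}
\end{equation}
The first identity is the product rule. For the second, $[\partial_j,L]$ is the first-order operator with coefficients $\partial_jb_m$ and $\partial_jb_m^*$. Among all the $b_m$ and $b_m^*$, only $b_{j+2}$ contains the product $u_{j+1}u_j$.

To convert Eq.~(\ref{comm}) into correlation functions, we divide time into steps of length $\epsilon$. A \emph{weight} is a functional of the path on a block of consecutive steps. For weights $M$ and $M'$, the product $MM'$ means that $M$ is evaluated on one block and $M'$ on the block that follows it. This product is not commutative. We use three weights of one step each. The first is the idle step $I$, whose value is $1$. The other two are, on the step $[s-\epsilon,s]$,
\begin{equation}
M_a=\frac1{2D_a\epsilon}\int_{s-\epsilon}^s\xi_a^*\,dt'
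=\frac1{2D_a\epsilon}\Big[u_a^*(s)-u_a^*(s-\epsilon)-\int_{s-\epsilon}^sb_a^*\,dt'\Big],\qquad a=0,1.\label{M0}
\end{equation}
The weights of the unforced shells are defined by
\begin{equation}
M_{j+2}=\frac2{ik_j\epsilon}\,[M_{j+1},[M_j,I]]
=\frac2{ik_j\epsilon}\big(M_{j+1}M_jI-M_{j+1}IM_j-M_jIM_{j+1}+IM_jM_{j+1}\big).\label{rec}
\end{equation}
By induction, $M_l$ occupies $2n_l-1$ steps and is a homogeneous polynomial of degree $n_l$ in the force. Here
\begin{equation}
n_0=n_1=1,\qquad n_{l+2}=n_{l+1}+n_l
\end{equation}
are the Fibonacci numbers. We write $M_l(s)$ when the block ends at time $s$.

To a weight $M$ we associate an operator $\hat M$. The value $\hat M\phi(u)$ is the mean of $M$ times $\phi$ at the end of the block, given the state $u$ at its beginning. The Markov property gives
\begin{equation}
\widehat{MM'}=\hat M\hat M',\qquad \hat I=P_\epsilon,\qquad
\langle\phi(u(t))M(s)\rangle=\langle\hat MP_{t-s}\phi\rangle\quad(t\ge s).\label{markov}
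\end{equation}
We prove in the next section that $P_\epsilon=1+\epsilon L+O(\epsilon^2)$, in a sense that is preserved by sums and products. The second form in Eq.~(\ref{M0}) and the first identity in Eq.~(\ref{comm}) then give
\begin{equation}
2D_a\hat M_a=\frac1\epsilon[P_\epsilon,u_a^*]-\frac1\epsilon\int_0^\epsilon P_{t'}\,b_a^*\,P_{\epsilon-t'}\,dt'
=2D_a\partial_a+O(\epsilon).\label{base}
\end{equation}
The identity operator drops out of a commutator, so we may replace $P_\epsilon$ by $P_\epsilon-1$ there. Induction on $j$ now yields
\begin{equation}
\hat M_{j+2}=\frac2{ik_j}\Big[\hat M_{j+1},\Big[\hat M_j,\frac{P_\epsilon-1}\epsilon\Big]\Big]
=\frac2{ik_j}[\partial_{j+1},[\partial_j,L]]+O(\epsilon)=\partial_{j+2}+O(\epsilon).\label{ind}
\end{equation}
The powers of $1/\epsilon$ are thus absorbed at each level and do not amplify the earlier errors. Combining Eqs.~(\ref{G}), (\ref{markov}) and (\ref{ind}), we obtain for all shells $j$ and $l$
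\begin{equation}
G_{jl}(t-s)=\lim_{\epsilon\to0}\langle u_j(t)M_l(s)\rangle,\qquad
\big|G_{jl}(t-s)-\langle u_j(t)M_l(s)\rangle\big|\le C\epsilon .\label{main}
\end{equation}
Equation (\ref{main}) is our main result. For any fixed $t_1$, the bound holds for $0\le t-s\le t_1$ and $0<\epsilon\le1$, with $C$ independent of $N$ and of the steady state. The conjugate weight gives the response to $f_l^{(p)*}$.

For $l=0,1$ the limit is the Harada-Sasa formula, Eq.~(4) of \cite{mo14}, with its time derivative written as a difference quotient. For $l\ge2$ the probed shell carries no noise. The first such case is
\begin{equation}
G_{j2}(t-s)=\lim_{\epsilon\to0}\frac2{ik_0\epsilon}\Big\langle u_j(t)\big(M_1^{(1)}M_0^{(2)}-M_1^{(1)}M_0^{(3)}-M_0^{(1)}M_1^{(3)}+M_0^{(2)}M_1^{(3)}\big)\Big\rangle,\label{ex}
\end{equation}
where the superscripts number the three steps before $s$ in temporal order. As a check, take $j=2$ and $t=s$, and keep the leading term $\frac i2k_0\int u_0u_1dt'$ of $u_2(s)$. A pair of factors whose later step is $m$ contributes $\frac i2k_0\epsilon(\frac72-m)$. The four terms give $\frac32-\frac12-\frac12+\frac12=1=G_{22}(0)$.

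The FRR can be written with sampled velocities alone. If the integral of $b_a^*$ in Eq.~(\ref{M0}) is replaced by $\epsilon\,b_a^*(u(s-\epsilon))$, the integral term in Eq.~(\ref{base}) becomes $b_a^*P_\epsilon$ and the conclusion is unchanged. The weight $M_l$ is then a polynomial of degree at most $2n_l$ in $u_0,\dots,u_3$ and their conjugates, sampled at $2n_l$ times.

We next turn to the Navier-Stokes equations for a velocity of zero mean in a periodic box of side $2\pi$, in dimension $d=2$ or $3$. We retain the modes in a cube $|\vec k|_\infty=\max_i|k_i|\le K_{\max}$, and allow $K_{\max}=\infty$ for $d=2$. Independent circular white noises drive each polarization of the modes with $|\vec k|_\infty=1$, subject to the reality condition. These equations and Eq.~(\ref{shell}) share the real form
\begin{equation}
du=b(u)\,dt+\sum_a\sigma_a\,dW_a,\qquad b(u)=B(u,u)-\nu Au+F.\label{gen}
\end{equation}
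Here $B$ is symmetric and bilinear, $A$ is multiplication by $k^2$, the $\sigma_a$ are finitely many orthogonal vectors, and the $W_a$ are independent Wiener processes.

Let $\partial_g$ be the derivative along a constant vector $g$, extended linearly to complex $g$. Put $x_a(u)=(u,\sigma_a)/(\sigma_a,\sigma_a)$. Equation (\ref{comm}) becomes
\begin{equation}
[L,x_a]=x_a(b)+\partial_{\sigma_a},\qquad[\partial_g,[\partial_h,L]]=\partial_{2B(g,h)} .
\end{equation}
Accordingly, let $M_{\sigma_a}$ be the increment of $W_a$ over one step divided by $\epsilon$, and set
\begin{equation}
M_{2B(g,h)}=\epsilon^{-1}[M_g,[M_h,I]].
\end{equation}
We also allow linear combinations of weights of equal degree. The calculations (\ref{base}) and (\ref{ind}) give $\hat M_g=\partial_g+O(\epsilon)$ for every vector $g$ reached in this way.

It remains to reach every Fourier mode. For $\vec a\perp\vec p$, $\vec c\perp\vec q$ and $\vec k=\vec p+\vec q$,
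\begin{equation}
2B(\vec ae^{i\vec p\cdot\vec x},\vec ce^{i\vec q\cdot\vec x})
=-i\,\Pi_{\vec k}\big[(\vec a\cdot\vec q)\vec c+(\vec c\cdot\vec p)\vec a\big]e^{i\vec k\cdot\vec x},
\end{equation}
where $\Pi_{\vec k}$ projects perpendicularly to $\vec k$. Suppose that $\vec p$ and $\vec q$ are not collinear and that $p\ne q$. Let $\vec e_\perp$ be a unit normal to their plane, $S=\vec e_\perp\cdot(\vec p\times\vec q)\ne0$, and $\vec e_{\vec p}=\vec e_\perp\times\vec p/p$. The choices $(\vec a,\vec c)=(\vec e_{\vec p},\vec e_{\vec q})$ and $(\vec e_{\vec p},\vec e_\perp)$ produce the amplitudes
\begin{equation}
-\frac{iS(q^2-p^2)}{pqk}\,\vec e_{\vec k}\qquad\mbox{and}\qquad-\frac{iS}{p}\,\vec e_\perp ,
\end{equation}
respectively. Only the first is needed for $d=2$. Hence, if $\vec q$ is stirred and all polarizations at $\vec p$ have weights of degree $n$, all polarizations at $\vec p+\vec q$ have weights of degree $n+1$.

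Now let $K=|\vec k|_\infty\ge2$. By reflecting and permuting the axes we may take $k_1=K$ and all components nonnegative. Suppose first that some component, say $k_2$, lies strictly between $0$ and $K$. Write $\vec k=\vec q^{(1)}+\dots+\vec q^{(K)}$ with $q_1^{(i)}=1$ and the other components in $\{0,1\}$. We can arrange that $q_2^{(1)}=0$, $q_2^{(2)}=1$ and, for $d=3$, $q_3^{(1)}\le q_3^{(2)}$. The first two vectors are then not collinear and have different lengths. Every later partial sum $\vec p$ has $0<p_2<p_1$, so it is collinear with no $\vec q^{(i)}$ and is longer than all of them. Thus $\vec k$ is reached with degree $K$.

Otherwise all components of $\vec k$ are $0$ or $K$. Changing $k_2$ by one gives a vector $\vec p$ of the first type, and $\vec k-\vec p$ is a stirred unit vector not collinear with $\vec p$. Then $\vec k$ is reached with degree $K+1$. All the vectors used lie in the cube $|\cdot|_\infty\le K$.

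We have thus constructed a weight $M_{\beta,\vec k}$ for each retained wavevector $\vec k$ and each polarization $\beta$, such that
\begin{equation}
\frac{\delta\langle\hat u_\alpha(\vec k',t)\rangle_p}{\delta f_\beta^{(p)}(\vec k,s)}
=\langle\hat u_\alpha(\vec k',t)\,M_{\beta,\vec k}(s)\rangle+O(\epsilon).\label{ns}
\end{equation}
Its degree is $|\vec k|_\infty$ if some component satisfies $0<|k_i|<|\vec k|_\infty$, and is at most $|\vec k|_\infty+1$ in all cases. As polynomials in the force, the weights in Eqs.~(\ref{main}) and (\ref{ns}) depend on neither the viscosity nor the cutoff.

\textit{Analysis of the remainder}~
We now justify the symbol $O(\epsilon)$. The estimates are of a kind familiar from the stochastic Navier-Stokes equations (see, e.g., \cite{hm}), and we derive them in the form that we need. Let $\|u\|^2=(u,u)$ be the energy for the shell model and for $d=3$, and the enstrophy for $d=2$. Put $\|u\|_m=\|A^{m/2}u\|$. The state space $X$ consists of the smooth fields, for which all these norms are finite, and $F,\sigma_a\in X$. We use two properties:
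\begin{equation}
(B(u,u),u)=0,\qquad
\|B(u,v)\|_{m-1}\le c_m\big(\|u\|\,\|v\|_{m+1/2}+\|u\|_{m+1/2}\|v\|\big),\quad m=0,1,\dots\label{hyp}
\end{equation}

The first is the conservation law. The second is trivial for finitely many modes. For the shell model it holds uniformly in $N$, because only neighboring shells interact and the coefficients are $O(k_j)$. For $d=2$, the coupling of the vorticity modes $\vec p$ and $\vec q$ is at most $|\vec p\times\vec q|(p^{-2}+q^{-2})$. When $p\le q$ this is at most $2k/p$, and
\[
k^{m-1}\,(2k/p)\le2^{m+1}q^{m+1/2}p^{-3/2}.
\]
Young's convolution inequality and $\sum_{\vec p}p^{-3}<\infty$ then give Eq.~(\ref{hyp}) uniformly in $K_{\max}$.

Put $w=\sum_a\sigma_aW_a$. The field $y=u-w$ solves a semilinear parabolic equation whose nonlinearity loses fewer than two derivatives. Local solutions therefore exist and depend smoothly on the initial value and on $w$ \cite{henry}. The bounds below make them global. We work on $0\le t\le t_1$ with $t_1\ge1$, and write $\mathbb E$ for the mean at fixed $u(0)$. The constants $C$, $c$, $\kappa$ and $m'$ may change from line to line. They depend on the model only through $\nu$, the lowest wavenumber, the $c_m$, and upper bounds on the norms of $F$ and $\sigma_a$.

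First, we bound the solution. It\^o's formula gives
\[
d\|u\|^2+2\nu\|u\|_1^2dt=\Big[2(F,u)+\sum_a\|\sigma_a\|^2\Big]dt+dY,
\]
where $Y$ is a martingale whose quadratic variation $Q$ obeys $dQ\le C\|u\|_1^2dt$. Hence, for a small $\gamma>0$,
\[
Z:=\sup_{t\le t_1}\Big(\|u(t)\|^2+\nu\int_0^t\|u\|_1^2dt'\Big)\le\|u(0)\|^2+C+\sup_t\big(Y-\tfrac\gamma2Q\big).
\]
By the exponential martingale inequality, the last supremum exceeds $z$ with probability at most $e^{-\gamma z}$. Therefore
\begin{equation}
\mathbb E\,e^{\eta Z}\le Ce^{\eta\|u(0)\|^2}\qquad(0<\eta\le\gamma/2).\label{exp}
\end{equation}
For the higher norms we use Eq.~(\ref{hyp}), Young's inequality, and the interpolation
\begin{equation}
\|y\|_{m+1/2}\le\|y\|^\theta\|y\|_{m+1}^{1-\theta},\qquad\theta=1/(2m+2).\label{int}
\end{equation}
They give $\frac d{dt}\|y\|_m^2+\nu\|y\|_{m+1}^2\le C(1+\|u\|+|W|)^\kappa$. With $W_*=\sup_{t\le t_1}|W(t)|$, it follows that
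\begin{equation}
\|u(t)\|_m\le e^{-ct}\|u(0)\|_m+C(1+Z+W_*)^\kappa .\label{sob}
\end{equation}

For small $\eta$ we also have $Le^{\eta\|u\|^2}\le C-e^{\eta\|u\|^2}$, so that $\mathbb Ee^{\eta\|u(t)\|^2}\le e^{-t}e^{\eta\|u(0)\|^2}+C$ for all $t$. Letting $t\to\infty$ in this bound, and in Eq.~(\ref{sob}) iterated over successive time intervals, Fatou's lemma shows that every steady state on $X$ satisfies
\begin{equation}
\langle e^{\eta\|u\|^2}\rangle\le C,\qquad\langle\|u\|_m^r\rangle\le C\quad\mbox{for each $m$ and $r$}.\label{mom}
\end{equation}
The same bounds give the existence of steady states by time averaging.

Second, we bound the tangent vector, which obeys $\dot v=2B(u,v)-\nu Av$. Polarizing the conservation law gives $2(B(u,v),v)=-(B(v,v),u)$. By Eq.~(\ref{hyp}) with $m=0$,
\[
\tfrac12\tfrac d{dt}\|v\|^2+\nu\|v\|_1^2\le2c_0\|u\|_1\|v\|^{3/2}\|v\|_1^{1/2}\le\nu\|v\|_1^2+C\|u\|_1^{4/3}\|v\|^2 .
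\]
Since $4/3<2$, we obtain $\|v(t)\|\le C_\eta e^{\eta Z}\|v(t')\|$ for $t'\le t$ and \emph{every} $\eta>0$. Equations (\ref{hyp}) and (\ref{int}) give, in addition, $\frac d{dt}\|v\|_m^2\le C(1+\|u\|_{m+1})^\kappa\|v\|^2$. Put $R=1+\|u(0)\|_{m'}+W_*$, with $m'$ large enough. By Eq.~(\ref{sob}), the propagator $U(t,t')$ of the tangent equation satisfies
\begin{equation}
\|U(t,t')h\|_m\le C_\eta R^\kappa e^{\eta Z}\|h\|_m,\label{U}
\end{equation}
where powers of $Z$ have been absorbed in the exponential.

Third, we bound the higher variations. Displace the solution along $h_1,\dots,h_r$ at times $s_1,\dots,s_r\in[0,t]$. For $J\subset\{1,\dots,r\}$, let $v_J$ be the mixed derivative of the solution with respect to the displacements in $J$. It vanishes before the last of them. We have $v_{\{i\}}(t)=U(t,s_i)h_i$ and, for $|J|\ge2$,
\[
v_J(t)=\sum_{\{J',J''\}}\int_0^tU(t,t')\,2B(v_{J'},v_{J''})(t')\,dt',
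\]
where the sum runs over the splittings of $J$ into two nonempty sets. Induction with Eqs.~(\ref{hyp}) and (\ref{U}) gives, for every $\eta>0$,
\begin{equation}
\|v_J(t)\|_m\le C_\eta\,t^{|J|-1}R^\kappa e^{\eta Z}\prod_{i\in J}\|h_i\|_{m'} .\label{var}
\end{equation}

We call a smooth function $\phi$ on $X$ \emph{tame} if, for each $r\ge0$ and $\eta>0$, there are $C$ and $m$ such that
\begin{equation}
|\partial_{h_1}\cdots\partial_{h_r}\phi(u)|\le C(1+\|u\|_m)^me^{\eta\|u\|^2}\prod_i\|h_i\|_m .
\end{equation}
A family of tame functions is \emph{bounded} if $C$ and $m$ can be chosen in common. The symbol $O(\epsilon^r)$ means $\epsilon^r$ times an operator that maps bounded families to bounded families, uniformly in $0<\epsilon\le1$. This notion is preserved by sums, products and averages over a parameter.

The operators $L$ and $\partial_g$, and multiplication by $x_a$ or $x_a(b)$, are clearly $O(1)$. So is $P_t$, uniformly in $t\le t_1$. Indeed, by the chain rule a derivative of $P_t\phi$ is a finite sum of means of derivatives of $\phi$ at $u(t)$ along vectors $v_J(t)$. By Eqs.~(\ref{sob}) and (\ref{var}), each is at most $C\,\mathbb E[R^\kappa e^{\eta Z}]\prod_i\|h_i\|_{m'}$ with $\eta$ arbitrarily small. The Schwarz inequality and Eq.~(\ref{exp}) give the tame bound. The bound on the next derivative justifies differentiating under the mean.

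Since $y$ is differentiable in time and $w$ is finite-dimensional, It\^o's formula applies to tame functions. It gives $P_t=1+\int_0^tP_{t'}L\,dt'$. Iterating, we obtain
\begin{equation}
P_\epsilon=\sum_{i<r}\frac{\epsilon^iL^i}{i!}+\int_0^\epsilon\frac{(\epsilon-t')^{r-1}}{(r-1)!}P_{t'}L^r\,dt'=\sum_{i<r}\frac{\epsilon^iL^i}{i!}+O(\epsilon^r).\label{taylor}
\end{equation}
The case $r=2$ justifies Eqs.~(\ref{base}) and (\ref{ind}). The functions $P_{t-s}\phi$ with $0\le t-s\le t_1$ form a bounded family, and bounded families have bounded averages by Eq.~(\ref{mom}). This completes the proof of Eqs.~(\ref{main}) and (\ref{ns}). It covers every tame observable in place of a single mode, in particular every polynomial in finitely many modes. The constant is independent of the cutoff for the shell model and for $d=2$.

By Eq.~(\ref{taylor}), each $\hat M_g$ has an expansion in powers of $\epsilon$ to all orders. Let $M_g^{[i]}$ be the weight with step $i\epsilon$. The combination $\sum_{i=1}^r(-1)^{i-1}\binom ri M_g^{[i]}$ then reduces the error to $O(\epsilon^r)$ without raising the degree.

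\textit{Optimality of the FRR}~
A weight of degree $n$ constructed above is $\epsilon^{1-n}$ times a fixed homogeneous polynomial in Gaussian variables of variance $1/\epsilon$. Its mean square is therefore proportional to $\epsilon^{-(3n-2)}$. We now show that neither the degree nor this exponent can be lowered.

Consider the shell model with $F=0$. It is invariant under
\begin{equation}
u_j\to e^{in_j\vartheta}u_j,\qquad\xi_a\to e^{i\vartheta}\xi_a,
\end{equation}
which is a special case of its phase symmetry \cite{sabra}. Take a steady state with this symmetry, obtained by averaging any steady state over $\vartheta$. A product of fewer than $n_l$ linear functionals of $\xi_a$ or $\xi_a^*$ cannot compensate the phase of $u_l$. Hence
\begin{equation}
\langle u_l(t)M\rangle=0\quad\mbox{for every polynomial $M$ in the force of degree less than $n_l$.}\label{low}
\end{equation}
Since $G_{ll}(0)=1$, no such polynomial can approximate the response function. The FRR (\ref{main}) uses the lowest order at which $u_l$ is correlated with the force at all.

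Next let $M$ be any square-integrable functional of the force on $[s-\tau,s]$, with $\tau\le1$, and put $n=n_l$. Let $\bar u$ be the conditional mean of $u_l(s)$ given the force on this interval. By Eq.~(\ref{low}), its Wiener chaos expansion $\bar u=\sum_i\bar u^{(i)}$ starts at order $n$. The $n$th functional derivative $\mathcal D^n$ with respect to the noise satisfies \cite{nua}
\[
\sum_{a_1,\dots,a_n}\int\big\langle|\mathcal D^n\bar u|^2\big\rangle\,ds_1\cdots ds_n
=\sum_{i\ge n}\frac{i!}{(i-n)!}\big\langle|\bar u^{(i)}|^2\big\rangle\ge n!\,\langle|\bar u|^2\rangle .
\]
The noise is additive and $u_l$ is linear in $u$. Thus $\mathcal D^n\bar u$ is the conditional mean of the $l$th component of $v_{\{1,\dots,n\}}$, with displacements $\sigma_{a_i}$ at the times $s_i$. By Eqs.~(\ref{var}), (\ref{exp}) and (\ref{mom}), its mean square is at most $C\tau^{2n-2}$. The integration contributes $\tau^n$. Since $\langle u_l(s)M\rangle=\langle\bar uM\rangle$, the Schwarz inequality gives
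\begin{equation}
|\langle u_l(s)M\rangle|^2\le C\tau^{3n_l-2}\langle|M|^2\rangle .\label{cost}
\end{equation}
Any such $M$ that reproduces $G_{ll}(0)=1$ to within $1/2$ therefore has mean square at least $c\,\tau^{-(3n_l-2)}$. The weight $M_l$, for which $\tau=(2n_l-1)\epsilon$, attains this exponent.

For the Navier-Stokes equations with $F=0$, take a homogeneous steady state and translate along the axis of the largest component of $\vec k$. The stirred modes acquire phases $0$ or $\pm\vartheta$, while $\hat u(\vec k)$ acquires $\pm|\vec k|_\infty\vartheta$. Equations (\ref{low}) and (\ref{cost}) follow in the same way, with $|\vec k|_\infty$ in place of $n_l$. The weights in Eq.~(\ref{ns}) are thus optimal whenever some component satisfies $0<|k_i|<|\vec k|_\infty$. For the remaining wavevectors their degree exceeds the lower bound by at most one.

Finally, two stirred shells are necessary. If all the forcing acts on one shell $a$, the set where $u_j=0$ for $j\ne a$ is invariant and carries a steady state. In that state $\langle u_l(t)M\rangle=0$ for every weight $M$ and every $l\ne a$, although $G_{ll}(0)=1$. No relation of the form (\ref{main}) can then hold in all steady states.

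\textit{Limit of vanishing noise}~
The same estimates describe the limit studied numerically in \cite{mo14}. Start from any of the above systems, with or without random stirring, and add a noise of strength $T\le1$ to finitely many modes. The generator becomes $L^{(0)}+TL'$, where $L'$ is a second-order operator with constant coefficients. Differentiating $P^{(T)}_{t'}P^{(0)}_{t-t'}$ in $t'$ gives
\[
P_t^{(T)}-P_t^{(0)}=T\int_0^tP_{t'}^{(T)}L'P_{t-t'}^{(0)}\,dt'=O(T),
\]
because the bounds on $P_t^{(T)}$ are uniform in $T$. In any steady state $\mu_T$ of the noisy system, the response function is therefore
\begin{equation}
G^{(T)}(t)=\int\partial_gP_t^{(0)}\phi\,d\mu_T+O(T).\label{T}
\end{equation}

By Eq.~(\ref{mom}), the states $\mu_T$ are tight on $X$, and tame functions are uniformly integrable with respect to them. Every sequence $T\to0$ thus has a subsequence along which $\mu_T$ converges to some $\mu_0$. Passing to the limit in $\int P_t^{(T)}\phi\,d\mu_T=\int\phi\,d\mu_T$ shows that $\mu_0$ is a steady state at $T=0$. By Eq.~(\ref{T}), $G^{(T)}$ converges along the subsequence to the response function in $\mu_0$, uniformly for $t\le t_1$.

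If the steady state at $T=0$ is unique, the full limit exists. This is the case for the untruncated two-dimensional equations with the stirring specified above and $F=0$ \cite{hm}, and the limit is then given directly by Eq.~(\ref{ns}). For a purely deterministic force, Eqs.~(\ref{main}) and (\ref{T}) show that a vanishing noise on two shells is enough, in place of the noise on all shells used in \cite{mo14}.

\textit{Concluding remarks}~
We have expressed the response function of every mode of a randomly stirred flow by correlation functions of that same flow, with no noise added to the inertial or the dissipation range. The Harada-Sasa formula is the member of degree one in this family. Each further member follows a chain of triads from the stirred modes to the probed one. The minimal degree grows as $k_l^{\log_2[(1+\sqrt5)/2]}\approx k_l^{0.69}$ in the shell model and linearly in the wavenumber for the Navier-Stokes equations. Since $\hat M_g=\partial_g+O(\epsilon)$ is an identity between operators, products of weights at separated times also give the nonlinear response functions of the unforced modes.

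Several limitations remain. The variance grows rapidly with the distance from the stirred modes, so the FRR is not an efficient numerical method deep in the inertial range. Equation (\ref{cost}) shows that this cost is unavoidable for weights made of the force on a short interval. It does not exclude cheaper weights that use further knowledge of a particular steady state. The error constants are not claimed to be uniform in the viscosity, and the untruncated three-dimensional equations are not covered. For a purely deterministic force, we have not determined which steady state the vanishing noise selects. Natural next steps are to measure Eq.~(\ref{ex}) numerically and to test spectral closures against it.

\end{document}
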